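\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\MBPD}{MBPD}
\DeclareMathOperator{\Hyb}{Hyb}
\newcommand{\F}{\mathcal F}
\newcommand{\Net}{\mathcal N}
\newcommand{\tl}[1]{\mathsf{#1}}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\su}{\mathsf u}
\newcommand{\sd}{\mathsf d}
\newcommand{\join}{\mathbin{\#}}
\newcommand{\trigrid}{%
\foreach \i in {1,...,6}{
  \draw[gray] (0.5,-\i-0.5)--(\i+0.5,-\i-0.5);
  \draw[gray] (\i-0.5,-\i+0.5)--(\i-0.5,-6.5);}
\draw[gray] (0.5,-0.5)--(6.5,-6.5);}

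\title{A bijection between symplectic pipe dreams and symplectic bumpless pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symplectic Grothendieck polynomials are generating functions both for symplectic Hecke pipe dreams and for marked symplectic bumpless pipe dreams. We construct an explicit bijection between these two families for every fixed-point-free involution, solving a problem of Hamaker and Weigandt. The bijection preserves the number of weighted cells and the number of them in the first column. It works by sliding one bent line at a time through a triangular tiling.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Pipe dreams} and \emph{bumpless pipe dreams} are two kinds of tilings that compute the same polynomials. Schubert and Grothendieck polynomials are generating functions for pipe dreams~\cite{BB,FK}, which amount to staircase arrays of zeros and ones. They are also generating functions for bumpless pipe dreams~\cite{LLS,Wei}, which amount to alternating sign matrices. Gao and Huang~\cite{GH} explained this coincidence by a bijection in the reduced case. Knutson and Udell~\cite{KU} interpolated between the two models by means of \emph{hybrid pipe dreams}, and Huang, Shimozono, and Yu~\cite{HSY} gave a bijection in the non-reduced case.

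The \emph{symplectic Grothendieck polynomials} $\mathfrak G^{\mathrm{Sp}}_\tau$ of Wyser and Yong~\cite{WY} represent the $K$-theory classes of $\mathrm{Sp}_{2n}$-orbit closures in the flag variety. They are indexed by fixed-point-free involutions $\tau$, and they too have two tiling formulas:
\begin{equation}\label{eq:formulas}
\mathfrak G^{\mathrm{Sp}}_\tau
=\sum_{D\in\PD(\tau)}\beta^{|D|-\ell(\tau)}\prod_{(i,j)\in D}(x_i\oplus x_j)
=\sum_{T\in\MBPD(\tau)}\beta^{|W(T)|-\ell(\tau)}\prod_{(i,j)\in W(T)}(x_i\oplus x_j).
\end{equation}
Here $x\oplus y=x+y+\beta xy$, and $\ell(\tau)$ is the rank of $\tau$ among fixed-point-free involutions. The first sum is over \emph{symplectic Hecke pipe dreams}. It is due to Marberg and Pawlowski~\cite{MP}, and to Hamaker, Marberg, and Pawlowski~\cite{HMP} when $\beta=0$. The second sum is over \emph{marked symplectic bumpless pipe dreams}, and $W(T)$ is the set of blank or marked cells of $T$. It was recently proved by Hamaker and Weigandt~\cite{HW} using transition equations; Marberg, Morales, and Yu~\cite{MMY} study related bumpless pipe dreams for involutions. Hamaker and Weigandt ask for a natural bijection between $\PD(\tau)$ and $\MBPD(\tau)$ \cite[Problem 7.2]{HW}.

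Our main result provides one. The objects are defined in Section~\ref{sec:background}, and Figure~\ref{fig:main} illustrates the construction.

\begin{theorem}\label{thm:main}
For every fixed-point-free involution $\tau\in S_{2n}$ there is an explicit bijection
\[\Phi:\MBPD(\tau)\longrightarrow\PD(\tau)\]
such that $\Phi(T)$ and $W(T)$ have the same number of cells, and the same number of cells in column~$1$. Both $\Phi$ and its inverse are computed by $O(n^3)$ tile replacements.
\end{theorem}

The objects with exactly $\ell(\tau)$ weighted cells are the ones that survive in \eqref{eq:formulas} at $\beta=0$. So the theorem also settles the reduced case.

\begin{corollary}\label{cor:reduced}
The map $\Phi$ restricts to a bijection between the reduced symplectic bumpless pipe dreams of $\tau$ and the fixed-point-free involution pipe dreams of $\tau$.
\end{corollary}

The statistic on column $1$ cannot be extended to column $2$ by any bijection; see Remark~\ref{rem:sharp}. Our proof does not use \eqref{eq:formulas}.

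Symplectic diagrams are halves of symmetric ones, but one cannot simply restrict the known bijections to symmetric diagrams. Already for the permutation $132$, both bumpless pipe dreams are symmetric and neither reduced pipe dream is. We therefore work in the triangle itself. From Knutson and Udell~\cite{KU} we take the idea of converting one line of the tiling to pipe dream type and exchanging it with the other lines in turn. To follow the involution through an exchange, we use the train argument of solvable lattice models, which Kuperberg~\cite{Kup} applied on a triangle to off-diagonally symmetric alternating sign matrices. The new difficulty is that our lines bend at the diagonal, where the converted line can join two strands to each other. We introduce an operation on matchings that accounts for this, and show that the bend can be passed without changing the involution.

Section~\ref{sec:background} recalls the two families of tilings. Section~\ref{sec:hybrids} defines hybrids that interpolate between them. Section~\ref{sec:swap} constructs the exchange of two adjacent lines and proves that it preserves the involution. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} closes with some comments.

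\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.5]
\fill[gray!40] (0.5,-1.5) rectangle (1.5,-2.5);
\trigrid
\draw[very thick,rounded corners=4pt] (1,-6.5)--(1,-3)--(3,-3)--(3,-4)--(2,-4)--(2,-6.5);
\draw[very thick,rounded corners=4pt] (3,-6.5)--(3,-5)--(5,-5)--(5,-6.5);
\draw[very thick,rounded corners=4pt] (4,-6.5)--(4,-6)--(6,-6)--(6,-6.5);
\node at (7.5,-3.5) {$\longleftrightarrow$};
\begin{scope}[xshift=9cm]
\fill[gray!40] (2.5,-3.5) rectangle (3.5,-4.5);
\trigrid
\draw[very thick,rounded corners=4pt] (0.5,-3)--(1,-3)--(1,-6.5);
\draw[very thick,rounded corners=4pt] (2,-6.5)--(2,-3)--(1,-3)--(1,-2)--(2,-2)--(2,-3)--(3,-3)--(3,-5)--(5,-5)--(5,-6.5);
\draw[very thick,rounded corners=4pt] (4,-6.5)--(4,-6)--(6,-6)--(6,-6.5);
\node at (7.5,-3.5) {$\longleftrightarrow$};
\end{scope}
\begin{scope}[xshift=18cm]
\fill[gray!40] (2.5,-5.5) rectangle (3.5,-6.5);
\trigrid
\draw[very thick,rounded corners=4pt] (0.5,-6)--(1,-6)--(1,-6.5);
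\draw[very thick,rounded corners=4pt] (2,-6.5)--(2,-6)--(1,-6)--(1,-2)--(2,-2)--(2,-6)--(4,-6)--(4,-6.5);
\draw[very thick,rounded corners=4pt] (3,-6.5)--(3,-4)--(4,-4)--(4,-6)--(5,-6)--(5,-6.5);
\end{scope}
\end{tikzpicture}
\caption{A symplectic bumpless pipe dream $T$ for $\tau=(1,2)(3,5)(4,6)$, and the hybrids of stages $3$ and $6$ obtained from it. Weighted cells are shaded. The bottom row of the last hybrid is the first column of $\Phi(T)=\{(4,1)\}$.}
\label{fig:main}
\end{figure}

\section{Background}\label{sec:background}

This section fixes our conventions for matchings and for the two families of tilings. We describe both families through their reading words. Throughout, $N=2n$, and $(i,j)$ is the cell in row $i$ and column $j$, in matrix coordinates.

\subsection{Matchings}
For even $r\ge0$, let $\F_r$ be the set of perfect matchings of $\{1,\dots,r\}$, viewed as fixed-point-free involutions. Put $\Theta_r=(1,2)(3,4)\cdots(r-1,r)$ and $s_i=(i,i+1)$. We adjoin a null element $\varnothing$, which is distinct from the empty matching in $\F_0$. A letter $i<r$ acts by $\varnothing\cdot i=\varnothing$ and
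\[
\tau\cdot i=\begin{cases}
\varnothing&\text{if }\tau(i)=i+1,\\
s_i\tau s_i&\text{if }\tau(i)<\tau(i+1),\\
\tau&\text{otherwise.}
\end{cases}
\]
A word acts one letter at a time, from left to right. This is an action of the $0$-Hecke monoid (see \cite{RV} and \cite[Section 2]{HW}). That is, the action of a word is unchanged by the relations
\begin{equation}\label{eq:hecke}
i\,i\sim i,\qquad i\,j\sim j\,i\ \ (|i-j|>1),\qquad i\,(i+1)\,i\sim(i+1)\,i\,(i+1).
\end{equation}
We write $\lambda\sqcup\rho$ for the matching obtained by placing $\rho$ to the right of $\lambda$. It is $\varnothing$ if either argument is.

\subsection{Symplectic Hecke pipe dreams}

\begin{definition}[\cite{HMP,MP}]
Let $D\subseteq\{(i,j):i>j\ge1,\ i+j\le N\}$. Its \textbf{word} lists the letters $i+j-1$ for $(i,j)\in D$, reading the rows from top to bottom and each row from right to left. Let $\tau(D)$ be the result of applying this word to $\Theta_N$. For $\tau\in\F_N$, the set of \textbf{symplectic Hecke pipe dreams} of $\tau$ is $\PD(\tau)=\{D:\tau(D)=\tau\}$.
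\end{definition}

Reading the columns from right to left, each from top to bottom, changes the word only by commutations. Splitting off the first column therefore identifies $D$ with the pair $(D',C)$, where
\[C=\{i:(i,1)\in D\}\subseteq\{2,\dots,N-1\},\qquad D'=\{(i-1,j-1):(i,j)\in D,\ j\ge2\}.\]
The set $D'$ is an arbitrary diagram of the same kind for $N-2$. If $C$ is read as an increasing word, then
\begin{equation}\label{eq:PDrec}
\tau(D)=(\Theta_2\sqcup\tau(D'))\cdot C.
\end{equation}

\subsection{Symplectic bumpless pipe dreams}
The \textbf{triangle} of size $N$ consists of the cells $(i,j)$ with $1\le j\le i\le N$. A diagonal cell has only a west edge and a south edge. We name a tile with one strand by the edge where the strand enters, followed by the edge where it leaves. For instance, $\tl{ES}$ is the elbow from the east edge to the south edge. The blank tile is $\square$, and the cross is $\tl C$.

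\begin{definition}[\cite{HW}]\label{def:bpd}
Fill each off-diagonal cell of the triangle with one of
\[\square,\quad \tl{NS},\quad \tl{EW},\quad \tl{ES},\quad \tl{NW},\quad \tl C.\]
Each diagonal cell is either empty or a \textbf{cup}, which sends one strand west and one strand south. Neighboring cells must agree on their common edge. No strand may meet the west boundary, and every edge of the south boundary must carry a strand. Finally, mark any subset of the $\tl{NW}$ tiles. We call the result a \textbf{marked tiling} $T$, and write $W(T)$ for the set of off-diagonal cells that are blank or marked.

The \textbf{word} of $T$ has one letter for each cross, reading the rows from top to bottom and each row from right to left. The letter is $1$ plus the number of strands that enter the same row from the north, strictly to the west of the cross. Let $\tau(T)$ be the result of applying this word to $\Theta_N$. For $\tau\in\F_N$, the set of \textbf{marked symplectic bumpless pipe dreams} of $\tau$ is $\MBPD(\tau)=\{T:\tau(T)=\tau\}$.
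\end{definition}

We will need the same reading rule for more general diagrams. A \textbf{network} is a planar diagram whose strands start at a row of cups, ordered from left to right, and flow through tiles without directed cycles. Each tile has two adjacent input edges and two adjacent output edges, any of which may be unoccupied. Process the tiles one at a time, in any order compatible with the flow. A cross exchanges two strands in adjacent positions $i,i+1$ of the current left-to-right order, and we record the letter $i$. Two compatible orders give words that differ by commutations. So for a network with $r$ strands, applying the word to $\Theta_r$ gives a well-defined element of $\F_r\cup\{\varnothing\}$, the \textbf{matching} of the network.

In a triangle, ``left to right'' means from northwest to southeast. With this convention a marked tiling $T$ is a network, and its matching is $\tau(T)$.

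\section{Symplectic hybrids}\label{sec:hybrids}

Here we introduce tilings in which one line is of pipe dream type, and we identify them when that line is the first or the last.

\subsection{Joining two matchings}
Let $\lambda\in\F_r$ and $\rho\in\F_s$ with $r,s\ge2$. Their \textbf{join} $\lambda\join\rho\in\F_{r+s-2}$ is obtained from $\lambda\sqcup\rho$ by deleting the points $r$ and $r+1$, matching their two partners with each other, and renumbering. The join is $\varnothing$ if either argument is.

\begin{lemma}\label{lem:join}
Whenever the joins below are defined, the following hold.
\begin{enumerate}
\item[(a)] $\Theta_2\join\rho=\rho$, \ $\lambda\join(\Theta_2\sqcup\rho)=\lambda\sqcup\rho$, \ and \ $(\lambda\sqcup\Theta_2)\join\rho=\lambda\sqcup\rho$.
\item[(b)] $(\lambda\cdot i)\join\rho=(\lambda\join\rho)\cdot i$ for $i\le r-2$, and $\lambda\join(\rho\cdot i)=(\lambda\join\rho)\cdot(r+i-2)$ for $2\le i\le s-1$.
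\item[(c)] For $\epsilon\in\{0,1\}$, with an exponent $\epsilon$ indicating whether a letter is present,
\[\lambda\join\bigl((\Theta_2\sqcup\rho)\cdot 2\,1^\epsilon\bigr)=\bigl((\lambda\sqcup\Theta_2)\cdot r\,(r+1)^\epsilon\bigr)\join\rho .\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition.

For (b), the case that applies in the action of $i$ depends only on whether $i$ and $i+1$ are partners, and on which of them has the smaller partner. Among the points $1,\dots,r-1$, the join changes the partner of $\lambda(r)$ only. The new partner, like the old one, lies to the right of all these points. So the same case applies on both sides of the first identity. The second identity is its mirror image.

For (c), let $\{\alpha,r\}$ and $\{r+1,\delta\}$ be the arcs of $\lambda\sqcup\rho$ at $r$ and $r+1$. On both sides every letter acts by conjugation. When $\epsilon=0$, both sides are obtained from $\lambda\sqcup\rho$ by replacing these two arcs with $\{\alpha,r+1\}$ and $\{r,\delta\}$. When $\epsilon=1$, both are obtained by replacing them with $\{\alpha,\delta\}$ and $\{r,r+1\}$.
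\end{proof}

A \textbf{capped network} has three parts. It starts with a \emph{left} network and a \emph{right} network, placed side by side, with matchings $\lambda$ and $\rho$. There may be a \textbf{cap}, which absorbs the last outgoing strand of the left network and the first outgoing strand of the right network. The remaining strands then pass through a \emph{final} part, with word $\mathbf w$. The matching of the capped network is $(\lambda\join\rho)\cdot\mathbf w$ if there is a cap, and $(\lambda\sqcup\rho)\cdot\mathbf w$ if there is none.

Lemma~\ref{lem:join}(b), and its obvious analogue for $\sqcup$, give the following rule.
\begin{itemize}
\item[$(\star)$] Tiles of the left or right network from which the flow does not lead to the cap may be moved into the final part, together with everything downstream of them. This does not change the matching.
\end{itemize}

\subsection{Hybrids}
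The \textbf{line} $k$ of the triangle is the union of row $k$ and column $k$. A \textbf{bump} is a tile with two strands that do not cross.

\begin{definition}\label{def:hybrid}
Let $1\le k\le N$. Call line $k$ \textbf{special}, and call the other lines, and the cells outside line $k$, \textbf{ordinary}. A \textbf{hybrid of stage $k$} fills the off-diagonal cells with the following tiles, so that neighboring cells agree on their common edge.
\[
\begin{array}{l|l|l|l|l}
\text{cell}&\text{flow}&\text{unweighted}&\text{weighted}&\text{markable}\\\hline
\text{ordinary}&\text{south, west}&\tl{NS},\ \tl{EW},\ \tl{ES},\ \tl C&\square&\tl{NW}\\
\text{in row }k&\text{south, east}&\square,\ \tl{WS},\ \text{bump}&\tl{WE},\ \tl C&\tl{NE}\\
\text{in column }k&\text{north, west}&\square,\ \tl{EN},\ \text{bump}&\tl{SN},\ \tl C&\tl{SW}
\end{array}
\]
A markable tile may be marked or not, and it is weighted exactly when it is marked. An ordinary diagonal cell is empty or a cup. The cell $(k,k)$ is empty or a cap, which absorbs one strand from the west and one from the south. The west boundary is occupied in row $k$ only. The south boundary is occupied in every column except column $k$.

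The \textbf{weight} of a hybrid is $a^pb^q$, where $p$ counts its weighted cells in the special line and $q$ counts its other weighted cells.
\end{definition}

We regard a hybrid $H$ as a capped network. The left network consists of rows $1,\dots,k$ and one extra cup at the far left. The second strand of this cup enters row $k$ from the west. Its first strand meets no tile and stays in position $1$. The right network consists of columns $k,\dots,N$. The final part is the rectangle of cells $(i,j)$ with $j<k<i$. This defines a matching $\tau(H)\in\F_N\cup\{\varnothing\}$. For $\tau\in\F_N$, let $\Hyb_k(\tau)$ be the set of hybrids of stage $k$ with matching $\tau$.

\begin{lemma}\label{lem:first}
There is a bijection $\MBPD(\tau)\to\Hyb_1(\tau)$ that changes only column $1$. It sends $T$ to a hybrid of weight $a^pb^{|W(T)|-p}$, where $p$ is the number of cells of $W(T)$ in column $1$.
\end{lemma}

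\begin{proof}
In both kinds of tiling, the west edges of the cells $(i,1)$ with $i\geq 2$ are unoccupied. In a marked tiling, column $1$ therefore consists of an empty diagonal cell, then $\square$ in rows $2,\dots,i-1$, then $\tl{ES}$ in some row $i$, and then $\tl{NS}$ below. In a hybrid of stage $1$, it consists of a cap, then $\tl{SN}$ in rows $2,\dots,i-1$, then $\tl{EN}$ in some row $i$, and then $\square$ below. Exchange the two columns with the same $i$. Each has $i-2$ weighted cells and no cross.

The right network of the hybrid has matching $\tau(T)$, and its left network is just the extra cup. So its matching is $\Theta_2\join\tau(T)=\tau(T)$.
\end{proof}

\begin{lemma}\label{lem:last}
Hybrids of stage $N$ are in bijection with pairs $(T',C)$, where $T'$ is a marked tiling of size $N-2$ and $C\subseteq\{2,\dots,N-1\}$. The hybrid corresponding to $(T',C)$ has weight $a^{|C|}b^{|W(T')|}$ and matching $(\Theta_2\sqcup\tau(T'))\cdot C$.
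\end{lemma}

\begin{proof}
The south edge of $(N,N)$ is unoccupied, so there is no cap. The off-diagonal cells of row $N$ have occupied south edges, so each is $\tl{WS}$, a bump, or a cross. All three tiles have an occupied west edge, and only $\tl{WS}$ has an unoccupied east edge. Hence $(N,N-1)$ is $\tl{WS}$, and each cell $(N,j)$ with $j\le N-2$ is a bump or a cross.

It follows that $(N-1,N-1)$ is empty and that the other cells of row $N-1$ have occupied south edges. Working from east to west, all of them must be $\tl{NS}$. So the first $N-2$ rows form a marked tiling $T'$, and any marked tiling can occur. A cross at $(N,j)$ contributes the letter $j+1$. Let $C$ be the set of these letters; they are read in increasing order.
\end{proof}

\section{Moving the special line}\label{sec:swap}

This section contains the main step of the proof, which is the following statement.

\begin{proposition}\label{prop:swap}
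For $1\le k<N$ and $\tau\in\F_N$, there is an explicit weight-preserving bijection $\sigma_k:\Hyb_k(\tau)\to\Hyb_{k+1}(\tau)$ that changes only lines $k$ and $k+1$.
\end{proposition}

Call the union of lines $k$ and $k+1$ the \textbf{strip}, and fix all the tiles outside it. A filling of the strip has \textbf{type I} if it completes a hybrid of stage $k$, and \textbf{type II} if it completes a hybrid of stage $k+1$. Put $A=1+a$ and $B=1+b$. We use $\tl X$ to mean either a bump or a cross in the special line. Thus a markable special tile and an $\tl X$ each have total weight $A$, and an $\tl{NW}$ tile has total weight $B$.

\subsection{Sites, gaps, and runs}
We traverse the strip from the west boundary to the south boundary and cut it into pieces. First come the \textbf{horizontal sites} $\{(k,j),(k+1,j)\}$ for $j<k$. Next comes the \textbf{corner} $\{(k,k),(k+1,k),(k+1,k+1)\}$. Last come the \textbf{vertical sites} $\{(i,k),(i,k+1)\}$ for $i>k+1$.

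Reflecting in the diagonal and reversing all strands takes the tiles of the special column to those of the special row, and it permutes the ordinary tiles. It preserves weights and marks. So it takes the fillings of a vertical site to those of a horizontal site, of the same type. \emph{We always describe a vertical site by its reflection.} In this way every site has an upper and a lower cell, and the special cell is the upper one in type I and the lower one in type II.

The tiles outside the strip determine the \textbf{kind} of each site:
\[
\begin{array}{c|cccc}
\text{kind}&\se&\sff&\sd&\su\\\hline
\text{top edge occupied}&\text{no}&\text{yes}&\text{no}&\text{yes}\\
\text{bottom edge occupied}&\text{no}&\text{yes}&\text{yes}&\text{no}
\end{array}
\]

A \textbf{gap} is the pair of edges between two consecutive pieces, or at either end of the strip. One of these edges belongs to the special line and the other to the ordinary line. The \textbf{state} of the gap is $+$ if only the special edge is occupied, $-$ if only the ordinary edge is, $\bullet$ if both are, and $\circ$ if neither is. In both types the first gap has state $+$ and the last has state $-$.

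Table~\ref{tab:sites} lists all fillings of a site. It is obtained by stacking two tiles of Definition~\ref{def:hybrid} in every way that agrees on the middle edge.

\begin{table}[htbp]
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{type I}}&\multicolumn{3}{c}{\text{type II}}\\
\text{kind}&\text{states}&\text{upper/lower}&\text{weight}&\text{states}&\text{upper/lower}&\text{weight}\\\hline
\se&+\to+&\tl{WE}/\square&ab&+\to+&\square/\tl{WE}&ab\\
&-\to-&\square/\tl{EW}&1&-\to-&\tl{EW}/\square&1\\
&\circ\to\circ&\square/\square&b&\circ\to\circ&\square/\square&b\\
&\bullet\to\bullet&\tl{WE}/\tl{EW}&a&\bullet\to\bullet&\tl{EW}/\tl{WE}&a\\
&\bullet\to\circ&\tl{WS}/\tl{NW}&B&\circ\to\bullet&\tl{ES}/\tl{NE}&A\\\hline
\sff&+\to+&\tl X/\tl{NS}&A&+\to+&\tl{NS}/\tl X&A\\
&\bullet\to\bullet&\tl X/\tl C&A&\bullet\to\bullet&\tl C/\tl X&A\\
&\circ\to\bullet&\tl{NE}/\tl{ES}&A&\bullet\to\circ&\tl{NW}/\tl{WS}&B\\\hline
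\sd&+\to\circ&\tl{WS}/\tl{NS}&1&+\to\circ&\square/\tl{WS}&b\\
&+\to\bullet&\tl{WE}/\tl{ES}&a&+\to\bullet&\tl{ES}/\tl X&A\\
&\circ\to-&\square/\tl{ES}&1&&&\\
&\bullet\to-&\tl{WS}/\tl C&1&\bullet\to-&\tl{EW}/\tl{WS}&1\\\hline
\su&&&&-\to\circ&\tl{NW}/\square&B\\
&-\to\bullet&\tl{NE}/\tl{EW}&A&-\to\bullet&\tl C/\tl{NE}&A\\
&\circ\to+&\tl{NE}/\square&bA&\circ\to+&\tl{NS}/\tl{NE}&A\\
&\bullet\to+&\tl X/\tl{NW}&AB&\bullet\to+&\tl{NW}/\tl{WE}&aB
\end{array}
\]
\caption{The fillings of a site, with the states of the gaps before and after it.}
\label{tab:sites}
\end{table}

The corner is determined by its special cell $(k+1,k)$. Its fillings have the same states and weights in both types:
\begin{equation}\label{eq:corner}
\begin{array}{l|ccccc}
\text{states}&\circ\to\circ&\bullet\to\bullet&+\to+&+\to-&-\to+\\\hline
\text{type I tile}&\square&\tl X&\tl{SN}&\tl{EN}&\tl{SW}\\
\text{type II tile}&\square&\tl X&\tl{WE}&\tl{WS}&\tl{NE}\\
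\text{weight}&1&A&a&1&A
\end{array}
\end{equation}

Give the states $+,-,\bullet,\circ$ the \textbf{charges} $1,-1,0,0$. The charge rises by $1$ across a site of kind $\su$, falls by $1$ across a site of kind $\sd$, and is unchanged across the other sites. Working inward from the two ends of the strip, we see that the tiles outside the strip determine all the charges, and that these are the same in both types.

A \textbf{run} is a maximal sequence of consecutive gaps of charge $0$ that are separated only by sites of kind $\se$ or by the corner. Its \textbf{length} $m$ is the number of sites of kind $\se$ inside it. A run is preceded by a site, its \textbf{left end}, and followed by a site, its \textbf{right end}. Each end has kind $\sff$, $\sd$, or $\su$. An end of kind $\sff$ is shared by two runs.

\begin{definition}
A run is \textbf{linked} in a type I filling if its right end contains a cross. It is \textbf{linked} in a type II filling if its left end contains a cross. A filling is \textbf{admissible} unless the corner is a cross lying in a run that is not linked.
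\end{definition}

The states along a run have the form $\bullet\cdots\bullet\circ\cdots\circ$ in type I and $\circ\cdots\circ\bullet\cdots\bullet$ in type II, where either block may be empty. By Table~\ref{tab:sites}, all the states in a linked run are $\bullet$.

\subsection{The swap}
We now define a weight-preserving bijection $\sigma_k$ between the admissible fillings of the two types.

A site or corner with nonzero charge on both sides has the same options, with the same weights, in both types. At such a piece we keep the states, the mark if there is one, and the choice of bump or cross if there is one.

The remaining choices split into independent choices, one for each run, once we assign the weight of each shared end to the run on its right. Indeed, in type I a shared end accepts either state on its left, always has $\bullet$ on its right, and always offers one binary choice of total weight $A$. In type II it always has $\bullet$ on its left, and its options depend only on the state on its right.

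Consider one run of length $m$, and ignore the corner for the moment. Let
\[h=a^{m-1}+a^{m-2}b+\dots+b^{m-1},\qquad\text{with }h=0\text{ if }m=0.\]
The $m$ inner sites contribute $a^m$ if all the states are $\bullet$, and $b^m$ if all are $\circ$. If both states occur, they contribute $Bh$ in type I and $Ah$ in type II, and the term of $h$ records where the state changes. Multiplying by the contributions of the ends in Table~\ref{tab:sites} gives Table~\ref{tab:runs}. Each way of expanding an entry of that table into a monomial represents exactly one filling of the run.

\begin{table}[htbp]
\[
\begin{array}{cc|c|c|c}
\text{left end}&\text{right end}&\text{linked, either type}&\text{unlinked, type I}&\text{unlinked, type II}\\\hline
\sff,\su&\sff,\sd&Aa^m&ABh&ABh\\
\sd&\sff,\sd&a^{m+1}&b^m+aBh&a^m+bAh\\
\sff,\su&\su&ABa^{m+1}&AB\,(a^m+bAh)&AB\,(b^m+aBh)\\
\sd&\su&Ba^{m+2}&\multicolumn{2}{c}{Ba^{m+1}+Ab^{m+1}+abABh}
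\end{array}
\]
\caption{The fillings of a run of length $m$. In a linked run, the factor $A$ is the binary choice at the left end. In the unlinked entries of the third row, the outer factors $AB$ are the choice at the left end and the only $\tl{NW}$ tile after it (type I), or the $\tl{NW}$ tile at the left end and the only $\tl{NE}$ tile after it (type II).}
\label{tab:runs}
\end{table}

Where the two types have identical expressions, we match their expansions term by term. That is, we keep the summand, the term of $h$, and the choices made in $A$ and in $B$. For the unlinked entries of the second and third rows, we keep the choices in any outer factors $A$ and $B$, and use the identity
\begin{equation}\label{eq:run}
a^m+bAh=(a^m+a^{m-1}b+\dots+b^m)+abh=b^m+aBh .
\end{equation}
All the monomials in the middle expression are distinct. So there is exactly one weight-preserving way to match the two sides.

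Finally, suppose that the corner lies in the run. If the run is linked, the corner is an $\tl X$, and we keep the choice of bump or cross. If the run is unlinked, admissibility forces the corner to be blank or a bump, as dictated by the states, and it has weight $1$.

This defines the bijection $\sigma_k$. It preserves weights, and it has two further properties.
\begin{enumerate}
\item[(P1)] Each run is linked in $H$ if and only if it is linked in $\sigma_k(H)$.
\item[(P2)] The choice of bump or cross is kept at every site of kind $\sff$ with charge $1$, at every site of kind $\sff$ between two linked runs, and at a corner inside a linked run.
\end{enumerate}

\begin{example}
For the tiling in Figure~\ref{fig:main}, consider the step from stage $2$ to stage $3$. The pieces of the strip are $\sd$, the corner, $\se$, $\sd$, $\se$, and the type I states are $+,\bullet,\bullet,\circ,-,-$. There is one run. It has length $1$, contains the corner, and is unlinked. Its filling is the term $a$ of $aBh$ in the second row of Table~\ref{tab:runs}. By \eqref{eq:run}, it is sent to the term $a^m$, which has states $+,\bullet,\bullet,\bullet,-,-$ and a bump at the left end. The result is the middle picture of Figure~\ref{fig:main}.
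\end{example}

\subsection{The swap preserves the matching}
Let $H$ be an admissible hybrid of stage $k$, and let $H'=\sigma_k(H)$. We connect them by a sequence of capped networks.

For a gap $g$, let $\Net_g$ agree with $H$ on the pieces before $g$ and with $H'$ on the pieces after $g$. At $g$ we insert one extra tile, the \textbf{switch}, in which the two lines change places. At a horizontal gap, its inputs are its two upper edges: the special edge coming from the west and the ordinary edge coming from the east. Its outputs are its two lower edges. At a vertical gap we reflect this picture and reverse the strands, as before.

Since $g$ has the same charge in $H$ and $H'$, the switch has equally many occupied inputs and outputs. If it carries at most one strand, there is only one way to fill it. If it carries two, we make it a cross when $g$ lies in a linked run, and a bump otherwise. Thus, by (P1), \emph{the switch is a cross exactly when $g$ lies in a linked run.}

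If $g$ comes after the corner, we divide $\Net_g$ into its three parts as for a hybrid of stage $k$, with the switch in the right network. If $g$ comes before the corner, we divide it as for a hybrid of stage $k+1$, with the switch in the left network. At the two ends of the strip the switch carries a single strand. So $\Net_g$ has matching $\tau(H)$ at the last gap and $\tau(H')$ at the first.

\begin{lemma}\label{lem:site}
If $g$ and $g'$ are the gaps before and after a site, then $\Net_g$ and $\Net_{g'}$ have the same matching. This remains true if the same bump at the corner is replaced by a cross in both networks.
\end{lemma}

\begin{proof}
Suppose first that the site is horizontal. The two networks differ in just three tiles. In $\Net_{g'}$ these are the type I site and the switch at $g'$. In $\Net_g$ they are the switch at $g$ and the type II site. The two triples have the same occupied boundary edges and carry at most three adjacent strands. Each triple can be processed consecutively, after the other upper cells of the horizontal strip and before the other lower cells. So it suffices to show that their words are equivalent under \eqref{eq:hecke}. With at most two strands, this just means that both triples contain a cross or neither does.

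If $g$ and $g'$ both have nonzero charge, there are at most two strands and neither switch is a cross. A cross can then occur only in the special cell of a site of kind $\sff$, and (P2) applies.

Otherwise the site meets one or two runs. We claim that each triple contains a cross if and only if one of these runs is linked.
\begin{itemize}
\item A site of kind $\se$ contains no cross, and both switches lie in the same run.
\item Let the site be a left end of kind $\sd$ or $\su$. Its type I filling has no cross, and the switch at $g'$ is a cross exactly when the run is linked. The switch at $g$ is not a cross, and the type II filling has a cross exactly when the run is linked.
\item Let the site be a right end of kind $\sd$ or $\su$. Its type I filling has a cross exactly when the run is linked, and the switch at $g'$ is not a cross. The switch at $g$ is a cross exactly when the run is linked, and the type II filling has no cross.
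\item Let the site have kind $\sff$, between runs $R$ and $R'$. The type I filling and the switch at $g$ each contain a cross exactly when $R$ is linked. The switch at $g'$ and the type II filling each contain a cross exactly when $R'$ is linked.
\end{itemize}
This proves the claim, and with it every case with at most two strands.

Three strands occur only at a site of kind $\sff$ with state $\bullet$ at $g$ in $H$ and state $\bullet$ at $g'$ in $H'$. Then both runs are linked. Number the three strands $1,2,3$. The words of the two triples are $1^\epsilon\,2\,1$ and $2\,1\,2^\epsilon$, where $\epsilon$ records whether the special cell is a cross. By (P2) it is the same in both. The two words are equal if $\epsilon=0$ and are related by a braid move if $\epsilon=1$.

For a vertical site, the reflection reverses the words of the two triples, and the relations \eqref{eq:hecke} are invariant under reversal. The corner tile played no role in the argument, which gives the last assertion.
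\end{proof}

\begin{lemma}\label{lem:corner}
Let $g$ and $g'$ be the gaps before and after the corner. Then $\Net_g$ and $\Net_{g'}$ have the same matching. If the corner of either network is a bump in an unlinked run, then replacing it by a cross changes the matching of that network to $\varnothing$.
\end{lemma}

\begin{proof}
In both networks, the horizontal sites have type I and the vertical sites have type II. Let $\lambda\in\F_r\cup\{\varnothing\}$ be the matching of the network formed by the extra cup and the cells $(i,j)$ with $i\le k$ and $j<k$. Let $\rho$ be the matching of the network formed by the cells $(i,j)$ with $i>k+1$ and $j\ge k+1$. These two networks are common to $\Net_g$ and $\Net_{g'}$, and they come before the corner and the switch in the flow.

All the other cells outside the corner are also common to both, and the flow from them does not lead to the cap. By $(\star)$ we may put them in the final part. So it is enough to compare the matchings obtained just after the corner, the switch, and the cap have been applied. We may assume that $\lambda,\rho\ne\varnothing$.

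Suppose that the charges are nonzero. Then neither the corner nor the switch has a cross. By \eqref{eq:corner}, the two matchings are as follows.
\[
\begin{array}{c|c|c}
\text{states}&\Net_{g'}\text{ (type I corner)}&\Net_g\text{ (type II corner)}\\\hline
+\to+&\lambda\join\rho&\lambda\join\rho\\
+\to-&\lambda\join(\Theta_2\sqcup\rho)&\lambda\sqcup\rho\\
-\to+&\lambda\sqcup\rho&(\lambda\sqcup\Theta_2)\join\rho
\end{array}
\]
They agree by Lemma~\ref{lem:join}(a).

Next suppose that the corner lies in an unlinked run, so that neither switch is a cross. A corner with states $\circ\to\circ$ has no cup or cap, and it gives $\lambda\sqcup\rho$. A corner with states $\bullet\to\bullet$ has both a cup and a cap. In that case the two strands entering $(k+1,k)$ are the two strands of that cup. So it gives
\[\lambda\join\bigl((\Theta_2\sqcup\rho)\cdot1^\epsilon\bigr)\ \text{ in type I},\qquad
\bigl((\lambda\sqcup\Theta_2)\cdot(r+1)^\epsilon\bigr)\join\rho\ \text{ in type II},\]
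where $\epsilon=0$ for a bump and $\epsilon=1$ for a cross. For $\epsilon=0$ both expressions equal $\lambda\sqcup\rho$, by Lemma~\ref{lem:join}(a). For $\epsilon=1$ the letter acts on two partners, so both expressions equal $\varnothing$. This proves the first assertion for an unlinked run, and also the second assertion.

Finally, suppose that the corner lies in a linked run. Both corners have a cup and a cap, and both switches are crosses. By (P2), the two corners have the same $\epsilon$. In $\Net_{g'}$ the switch contributes the letter $2$ to the right network, and the corner then contributes $1^\epsilon$. In $\Net_g$ the switch contributes the letter $r$ to the left network, and the corner then contributes $(r+1)^\epsilon$. The two matchings are therefore the two sides of Lemma~\ref{lem:join}(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
Move the switch from the last gap to the first. Lemmas~\ref{lem:site} and~\ref{lem:corner} show that $\tau(\sigma_k(H))=\tau(H)$ for every admissible hybrid $H$ of stage $k$. Since $\sigma_k$ is a weight-preserving bijection between admissible hybrids, it remains to show that an inadmissible hybrid has matching $\varnothing$.

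Let $G$ be an inadmissible hybrid of stage $k$. Replace its corner cross by a bump. This gives an admissible hybrid $H$, in which the run containing the corner is still unlinked. Form the networks $\Net_g$ of $H$ for the gaps $g$ after the corner, and restore the cross in each of them. By Lemma~\ref{lem:site}, they all have matching $\tau(G)$. By Lemma~\ref{lem:corner}, the one whose switch is next to the corner has matching $\varnothing$. So $\tau(G)=\varnothing$.

For an inadmissible hybrid of stage $k+1$, replace the corner cross by a bump, apply $\sigma_k^{-1}$, and argue in the same way with the gaps before the corner.
\end{proof}

\section{The bijection}\label{sec:proof}

We now assemble the results of the previous two sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $N$. For $N=0$ there is one empty object on each side. Let $N\ge2$ and $\tau\in\F_N$. Lemma~\ref{lem:first} and Proposition~\ref{prop:swap} give bijections
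\[\MBPD(\tau)\longrightarrow\Hyb_1(\tau)\xrightarrow{\ \sigma_1\ }\Hyb_2(\tau)\xrightarrow{\ \sigma_2\ }\cdots\xrightarrow{\ \sigma_{N-1}\ }\Hyb_N(\tau).\]
By Lemma~\ref{lem:last}, their composite is a bijection $T\mapsto(T',C)$ from $\MBPD(\tau)$ onto the set of pairs with $(\Theta_2\sqcup\tau(T'))\cdot C=\tau$. Comparing weights, we see that $|C|$ is the number of cells of $W(T)$ in column $1$, and that $|W(T')|+|C|=|W(T)|$.

Since $\tau\neq\varnothing$, we have $\tau(T')\ne\varnothing$, so $\Phi(T')$ is defined by induction. Let $\Phi(T)$ be the diagram corresponding to the pair $(\Phi(T'),C)$. By induction, $T'\mapsto\Phi(T')$ is a bijection that preserves matchings and sizes. So \eqref{eq:PDrec} shows that $\Phi$ is a bijection onto $\PD(\tau)$. The first column of $\Phi(T)$ has $|C|$ cells, and $|\Phi(T)|=|W(T')|+|C|=|W(T)|$.

The construction has $n$ rounds. Each round uses fewer than $N$ swaps, and each swap or its inverse replaces $O(N)$ tiles. This gives $O(n^3)$ replacements in all.
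\end{proof}

Corollary~\ref{cor:reduced} follows by restricting $\Phi$ to the objects of size $\ell(\tau)$.

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} proves bijectively that the two sums in \eqref{eq:formulas} agree when $x_2=x_3=\cdots$, with $x_1$ and $\beta$ arbitrary. One might hope for a bijection that preserves more of the weight, but the following example limits what is possible.

\begin{remark}\label{rem:sharp}
Let $\tau=(1,2)(3,5)(4,6)$. The elements of $\PD(\tau)$ are $\{(3,2)\}$, $\{(4,1)\}$, and $\{(3,2),(4,1)\}$. The three elements of $\MBPD(\tau)$ have $W(T)$ equal to $\{(4,3)\}$, $\{(2,1)\}$, and $\{(2,1),(4,3)\}$. The last two are the tiling of Figure~\ref{fig:main}, without and with a mark. No bijection preserves the products in \eqref{eq:formulas}, or even the number of cells in column $2$. The two statistics of Theorem~\ref{thm:main} force $\Phi$ to match the objects in the order listed.
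\end{remark}

For the involutions that they call \emph{flagged}, Hamaker and Weigandt~\cite{HW} identify marked symplectic bumpless pipe dreams with certain set-valued shifted reverse plane partitions. Composing their correspondence with $\Phi$ gives a bijection between these plane partitions and symplectic Hecke pipe dreams.

Hamaker and Weigandt also ask for a bijective proof, on symplectic bumpless pipe dreams, of one of the identities in their section on transition equations \cite[Problem 7.1]{HW}. We have not addressed that problem. It would also be interesting to adapt the construction to the bumpless pipe dreams for involutions of~\cite{MMY}. The swap on runs and Lemma~\ref{lem:site} use only the relations \eqref{eq:hecke}, so the parts that would have to change are those that involve the diagonal.

\end{document}
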